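\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\oQ}{\overline{\mathbf{Q}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

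\title{\bf A short proof of the dynamic programming equation\\
for mean field optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Talbi, Touzi and Zhang proved that the value function of the mean field
optimal stopping problem, when it is smooth, is the only classical solution
of an obstacle problem on the Wasserstein space, and they characterized the
optimal strategies. We give a short self-contained proof of these results
under the same assumptions. It needs no dynamic programming principle, no
compactness of the set of strategies, no existence of an optimal strategy,
and no It\^o calculus for processes with jumps. The main observation is that
a smooth subsolution lies below the value function, and strictly below it at
every point where the differential inequality is strict. This one lemma
yields both the hard half of the verification theorem and the supersolution
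property of the value function.
\end{abstract}

\noindent{\bf MSC2020.} 60G40, 49N80, 35Q89, 60H30.

\medskip
\noindent{\bf Keywords.} Mean field optimal stopping, obstacle problem,
Wasserstein space, verification.

\section{Introduction}

This paper concerns a planner who decides when to stop each member of a large
population of interacting particles. In the mean field limit, a typical
particle has a position $X$ and a survival indicator
$I_s=\one_{\{s<\tau\}}$, where $\tau$ is a possibly randomized stopping time,
and
\[
dX_s=I_s\big[b(s,X_s,m_s)\,ds+\sigma(s,X_s,m_s)\,dW_s\big],
\qquad m_s:=\text{law of }(X_s,I_s).
\]
Starting at time $t$ from a distribution $m$, the planner maximizes
$\int_t^TF(s,m_s)ds+g(m_T)$. Let $V(t,m)$ be the supremum. The main results
of Talbi, Touzi \& Zhang \cite[Theorems 4.4 and 4.5]{TTZ} state that a smooth
function equals $V$ if and only if it solves the obstacle problem
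\eqref{obstacle} below. They also give a necessary and sufficient condition
for a strategy to be optimal when $V$ is smooth.

The proof in \cite{TTZ} rests on three preliminary theorems. The first is the
compactness of the set of strategies, obtained from the Meyer--Zheng
criterion and Skorokhod's representation; it provides optimal strategies and
uniform continuity estimates. The second is the dynamic programming principle
(DPP), obtained by pasting solutions of martingale problems. The third is an
It\^o formula for flows of laws of c\`adl\`ag semimartingales, found
independently by Guo, Pham \& Wei \cite{GPW}.

The subject has since developed in several directions. The viscosity theory
of Talbi, Touzi \& Zhang \cite{TTZ2} builds on the same three theorems, and
finite population limits are studied in \cite{TTZ3} and by He \cite{He}.
Talbi \& Touzi \cite{TT} extend the It\^o formula and the equation to common
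noise. Cosso \& Perelli \cite{CP} consider a state process which is not
affected by stopping, and Cardaliaguet, Jackson \& Souganidis \cite{CJS}
study viscosity solutions for a model in which particles are steered and
removed. We know of no proof of the classical characterization other than the
original one.

Our purpose is to prove this characterization in full without the three
preliminary theorems. The argument has three parts.

\smallskip
\noindent$\bullet$ A particle does not move after it is stopped. Hence It\^o's
formula for the \emph{continuous} process $X$ is enough to compute the
difference between a smooth function and the reward of any strategy.

\smallskip
\noindent$\bullet$ Given a subsolution $u$, we let the particles diffuse and
intervene only when $-(\LL u+F)$ reaches a threshold $\eps$, where $\LL$ is
the generator of the flow. By continuity alone, there are finitely many
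interventions. This gives $u\le V$, with strict inequality wherever
$\LL u+F>0$.

\smallskip
\noindent$\bullet$ Nearly optimal strategies show that a smooth $V$ is a
subsolution. Since $V<V$ is impossible, the previous point forces
$\LL V+F\le0$. Thus the supersolution property, which is usually derived by
pasting controls, follows here from the subsolution property.

\smallskip
Several ingredients come from earlier work. The telescoping with linear
derivatives in Section \ref{sec-identity} is the device of
\cite[Appendix B]{TTZ}, and Corollary \ref{cor-gap} is a form of
\cite[Corollary 3.6]{TTZ}; we prove both statements of that section directly.
Strategies which stop only on a uniform time grid appear in the proof of
\cite[Theorem 4.5]{TTZ}. Our adaptive choice of dates is similar to the
construction of approximate solutions in viability theory, see Aubin \&
Cellina \cite{AC}. The subsolution property of $V$ is obtained by a customary
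short time argument. Its counterpart in \cite{TTZ2} takes limits of optimal
strategies, whereas we only take limits of measures on $\R^d\times\{0,1\}$.
Finally, bypassing the DPP by means of semisolutions is the theme of the
stochastic Perron method of Bayraktar \& S\^irbu \cite{BS}, although we use
neither Perron envelopes nor a viscosity comparison theorem.

Section \ref{sec-formulation} sets up the problem, Section
\ref{sec-identity} proves the identity for smooth functions, and Section
\ref{sec-obstacle} proves the main results. Appendix \ref{sec-appendix}
records some routine facts on moments and continuity.

\medskip
\noindent{\bf Notations.} Fix $T>0$ and let $\bS:=\R^d\times\{0,1\}$, with
generic point $y=(x,i)$. The set $\cP_2(\bS)$ of probability measures on $\bS$
with finite second moment carries the Wasserstein distance $\cW_2$. We put
$\bQ:=[0,T)\times\cP_2(\bS)$ and $\oQ:=[0,T]\times\cP_2(\bS)$. The law of $Z$
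under $\PP$ is $\PP_Z$, and $A:B:=\mathrm{tr}(AB^\top)$. Statement numbers in
\cite{TTZ} refer to its arXiv version.

\section{Formulation of the problem}\label{sec-formulation}

We work under the following conditions. They are implied by
\cite[Assumption 2.1]{TTZ}, where $F$ has the form
$F(t,m)=\int f(t,x,m)\,m(dx,1)$.

\begin{assum}\label{assum}
{\rm(i)} The coefficients $b$ and $\sigma$ map
$[0,T]\times\R^d\times\cP_2(\bS)$ to $\R^d$ and to the nonnegative symmetric
$d\times d$ matrices, respectively. They are continuous in $t$, and Lipschitz
in $(x,m)$ uniformly in $t$.

\noindent{\rm(ii)} $F:\oQ\to\R$ is continuous, and $g:\cP_2(\bS)\to\R$
depends on $m$ only through its $x$-marginal.
\end{assum}

\begin{defn}\label{def-strategy}
A strategy from $(t,m)\in\bQ$ consists of a filtered probability space with a
Brownian motion $W$, an $\cF_t$-measurable variable $I_{t-}\in\{0,1\}$, and
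an adapted $\bS$-valued process $Y=(X,I)$ on $[t,T]$, such that:

\noindent$\bullet$ $(X_t,I_{t-})$ has law $m$, and $I$ is c\`adl\`ag and
nonincreasing with $I_t\le I_{t-}$ and $I_T=0$;

\noindent$\bullet$ $X$ is continuous, $X^*:=\sup_s|X_s|$ is square
integrable, and, with $m_r:=\PP_{Y_r}$,
\begin{equation}\label{sde}
X_s=X_t+\int_t^sI_r\,b(r,X_r,m_r)\,dr+\int_t^sI_r\,\sigma(r,X_r,m_r)\,dW_r,
\qquad s\in[t,T].
\end{equation}
\end{defn}

The laws of these strategies form the set $\cP(t,m)$ of \cite{TTZ}, by the
usual correspondence between weak solutions and martingale problems, see
Karatzas \& Shreve \cite[Section 5.4]{KS}. (The integrability of $X^*$ is no
restriction, see Appendix \ref{sec-appendix}.) Only the law will matter, so we
denote a strategy by $\PP\in\cP(t,m)$. Its reward and the value function are
\[
J(\PP):=\int_t^TF(r,m_r)\,dr+g(m_T),\qquad
V(t,m):=\sup_{\PP\in\cP(t,m)}J(\PP),\qquad V(T,\cdot):=g.
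\]

Let $\tau\in[t,T]$ be the jump time of $I$ on $\{I_{t-}=1\}$, and set
$\tau:=-1$ on $\{I_{t-}=0\}$. Then $I_s=\one_{\{s<\tau\}}$ and
$I_{s-}=\one_{\{s\le\tau\}}$. By dominated convergence, $s\mapsto m_s$ is
c\`adl\`ag for $\cW_2$, and $m_{s-}$ is the law of $Y_{s-}=(X_s,I_{s-})$; in
particular we write $m_{t-}=m$. The set
\[
\cJ:=\{s\in[t,T):m_s\ne m_{s-}\}=\{s\in[t,T):\PP(\tau=s)>0\}
\]
is countable.

We use two standard facts about Lipschitz equations, recalled in Appendix
\ref{sec-appendix}. First, there is a constant $C_m$ such that
\begin{equation}\label{holder}
\E|X_s-X_r|^2\le C_m|s-r|
\quad\text{for all }\PP\in\cP(t,m)\text{ and }r,s\in[t,T].
\end{equation}
Second, if $I$ is held constant from some deterministic time on, then
\eqref{sde} has a unique strong solution from that time on, for any square
integrable initial condition. We call it the \emph{free continuation}. Its
flow of marginal laws is continuous.

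As in \cite{TTZ}, we write $m'\preceq m$ if $m'$ and $m$ have the same
$x$-marginal and $m'(\cdot,1)\le m(\cdot,1)$, that is,
$m'(dx,1)=p(x)\,m(dx,1)$ for some measurable $p:\R^d\to[0,1]$. For instance,
$m_s\preceq m_{s-}$ along any strategy.

\begin{lem}\label{lem-basic}
Let $(t,m)\in\bQ$.

\noindent{\rm(i)} $J(\PP)\le\int_t^sF(r,m_r)\,dr+V(s,m_{s-})$ for all
$\PP\in\cP(t,m)$ and $s\in(t,T)$.

\noindent{\rm(ii)} $V(t,m')\le V(t,m)$ for all $m'\preceq m$.

\noindent{\rm(iii)} The set $\{m':m'\preceq m\}$ is compact.
\end{lem}

\begin{proof}
(i) The restriction of the strategy to $[s,T]$ is a strategy from
$(s,m_{s-})$.

(ii) The measure $m(\cdot,1)-m'(\cdot,1)=m'(\cdot,0)-m(\cdot,0)$ has a density
$q\in[0,1]$ with respect to $m'(\cdot,0)$. Given a strategy from $(t,m')$, add
to $\cF_t$ an independent uniform variable $U$ on $[0,1]$, and replace
$I_{t-}$ by $I_{t-}\vee\one_{\{U\le q(X_t)\}}$, leaving $Y$ unchanged on
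$[t,T]$. This is a strategy from $(t,m)$ with the same reward.

(iii) Measures with a fixed $x$-marginal are tight and uniformly square
integrable, hence relatively compact for $\cW_2$. Both conditions defining
$m'\preceq m$ are preserved by weak limits.
\end{proof}

\section{An identity along the flow of marginal laws}\label{sec-identity}

\begin{defn}\label{def-smooth}
A function $u:\oQ\to\R$ belongs to $C^{1,2}_2(\oQ)$ if there is
$\delta_mu:\oQ\times\bS\to\R$ with
\begin{equation}\label{linear}
u(t,m')-u(t,m)=\int_0^1\!\!\int_{\bS}
\delta_mu\big(t,\lambda m'+(1-\lambda)m,y\big)\,(m'-m)(dy)\,d\lambda
\end{equation}
for all $t,m,m'$, and if, writing $\delta_mu_i(t,m,x):=\delta_mu(t,m,x,i)$:

\noindent$\bullet$ $\pa_tu$, $\delta_mu$, $\pa_x\delta_mu_1$ and
$\pa^2_{xx}\delta_mu_1$ exist and are jointly continuous;

\noindent$\bullet$ $\delta_mu/(1+|x|^2)$ and $\pa^2_{xx}\delta_mu_1$ are
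bounded when $(t,m)$ ranges over a compact set.
\end{defn}

This class contains that of \cite[Definition 3.4]{TTZ}; as in \cite{TTZ2}, no
derivative of $\delta_mu_0$ is required. For such $u$, define
\begin{gather*}
\cL^{t,m}\varphi(x):=b(t,x,m)\cdot\pa_x\varphi(x)
+\tfrac12\sigma^2(t,x,m):\pa^2_{xx}\varphi(x),
\qquad D_Iu:=\delta_mu_1-\delta_mu_0,\\
\LL u(t,m):=\pa_tu(t,m)
+\int_{\R^d}\cL^{t,m}\big[\delta_mu_1(t,m,\cdot)\big](x)\,m(dx,1),
\qquad H_u:=-(\LL u+F).
\end{gather*}
The functions $u$ and $H_u$ are continuous on $\oQ$, see Appendix
\ref{sec-appendix}. Along a given strategy, we also define the cost of
stopping a particle at time $r$ and position $x$:
\[
\ell_u(r,x):=\int_0^1D_Iu\big(r,\lambda m_r+(1-\lambda)m_{r-},x\big)\,d\lambda.
\]

\begin{prop}\label{prop-identity}
For $u\in C^{1,2}_2(\oQ)$, $\PP\in\cP(t,m)$ and $s\in(t,T]$,
\begin{equation}\label{identity}
u(s,m_{s-})-u(t,m)=\int_t^s\LL u(r,m_r)\,dr
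-\E\big[\ell_u(\tau,X_\tau)\one_{\{t\le\tau<s\}}\big].
\end{equation}
\end{prop}

\begin{proof}
For $t\le\alpha<\beta\le s$, set
$\psi(y):=\int_0^1\delta_mu(\alpha,\lambda m_{\beta-}
+(1-\lambda)m_{\alpha-},y)\,d\lambda$ and $\psi_i:=\psi(\cdot,i)$. Since $X$ is
constant after $\tau$, inspecting the cases $\tau<\alpha$,
$\alpha\le\tau<\beta$ and $\tau\ge\beta$ gives
\[
\psi(Y_{\beta-})-\psi(Y_{\alpha-})=\psi_1(X_\beta)-\psi_1(X_\alpha)
-(\psi_1-\psi_0)(X_\tau)\one_{\{\alpha\le\tau<\beta\}}.
\]
By \eqref{linear}, the left side has expectation
$u(\alpha,m_{\beta-})-u(\alpha,m_{\alpha-})$. Apply the classical It\^o
formula to $\psi_1(X)$. The stochastic integral has mean zero by the
Burkholder--Davis--Gundy inequality, its integrand being bounded by
$C(1+|X^*|^2)$. Therefore
\begin{align*}
u(\beta,m_{\beta-})-u(\alpha,m_{\alpha-})
={}&\E\int_\alpha^\beta\big[\pa_tu(r,m_{\beta-})
+I_r\,\cL^{r,m_r}\psi_1(X_r)\big]dr\\
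&-\E\big[(\psi_1-\psi_0)(X_\tau)\one_{\{\alpha\le\tau<\beta\}}\big].
\end{align*}
Sum over the cells $[\alpha,\beta)$ of a partition of $[t,s)$, and let the
mesh tend to $0$. For the cell containing a given $r$, we have
$m_{\alpha-}\to m_{r-}$ and $m_{\beta-}\to m_r$. Hence
$\psi_1-\psi_0\to\ell_u(r,\cdot)$ pointwise, and for $r\notin\cJ$ the
integrand in $dr$ converges to
$\pa_tu(r,m_r)+I_r\cL^{r,m_r}[\delta_mu_1(r,m_r,\cdot)](X_r)$. A c\`adl\`ag
flow has relatively compact range, so all the mixtures
$\lambda m_{\beta-}+(1-\lambda)m_{\alpha-}$ lie in one compact set. All
integrands are thus bounded by $C(1+|X^*|^2)$, and dominated convergence
gives \eqref{identity}.
\end{proof}

\begin{cor}\label{cor-gap}
If moreover $u(T,\cdot)=g$, then
\begin{equation}\label{gap}
\begin{split}
u(t,m)-J(\PP)={}&\int_t^TH_u(r,m_r)\,dr
+\sum_{r\in\cJ}\big[u(r,m_{r-})-u(r,m_r)\big]\\
&+\E\big[D_Iu(\tau,m_\tau,X_\tau)\one_{\{\tau\in[t,T)\setminus\cJ\}}\big],
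\end{split}
\end{equation}
where $m_\tau$ stands for $m_r|_{r=\tau}$. If $D_Iu\ge0$ on $\bQ\times\R^d$,
each term of the sum is nonnegative.
\end{cor}

\begin{proof}
Take $s=T$ in \eqref{identity}, and note that $g(m_{T-})=g(m_T)$. For
$r\notin\cJ$ we have $\ell_u(r,\cdot)=D_Iu(r,m_r,\cdot)$, and for $r\in\cJ$
formula \eqref{linear} gives
$\E[\ell_u(r,X_r)\one_{\{\tau=r\}}]=u(r,m_{r-})-u(r,m_r)$.
\end{proof}

\section{The obstacle problem}\label{sec-obstacle}

\subsection{The equation and its subsolutions}

Let $C_u(t,m):=\{m'\preceq m:u(t,m')=u(t,m)\}$, and note that
$m\in C_u(t,m)$. The obstacle problem of \cite{TTZ} reads
\begin{equation}\label{obstacle}
\min_{m'\in C_u(t,m)}H_u(t,m')=0,\quad D_Iu(t,m,\cdot)\ge0
\quad\text{for }(t,m)\in\bQ,\qquad u(T,\cdot)=g.
\end{equation}
We say that $u\in C^{1,2}_2(\oQ)$ is a \emph{subsolution} if $u(T,\cdot)=g$
and if
\begin{equation}\label{sub}
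\text{for every }(t,m)\in\bQ\text{ there is }m'\in C_u(t,m)
\text{ with }H_u(t,m')\le0.
\end{equation}
The next lemma is the key to both theorems. It assumes no regularity of $V$.

\begin{lem}\label{lem-key}
Let $u$ be a subsolution and $(t,m)\in\bQ$. Then $u(t,m)\le V(t,m)$, and the
inequality is strict if $H_u(t,m)<0$.
\end{lem}

\begin{proof}
Fix $\eps>0$. Take a pair $(X_t,I_{t-})$ with law $m$, a Brownian motion $W$,
and uniform variables $U_0,U_1,\dots$ on $[0,1]$, all independent. The pair
and the $U_j$ are included in $\cF_t$.

\smallskip
\emph{Step 1: the strategy.} We define deterministic dates
$t=t_0<t_1<\cdots$ recursively. Suppose that $t_j<T$, and that $Y$ has been
built up to $Y_{t_j-}$ without using $U_j,U_{j+1},\dots$ By \eqref{sub},
choose $m'\in C_u(t_j,m_{t_j-})$ with $H_u(t_j,m')\le0$, and take
$m'=m_{t_j-}$ whenever this choice is allowed. Write
$m'(dx,1)=p(x)\,m_{t_j-}(dx,1)$ and set
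\[
I_{t_j}:=I_{t_j-}\one_{\{U_j\le p(X_{t_j})\}},
\qquad\text{so that }m_{t_j}=m'.
\]
Then follow the free continuation until the first time $t_{j+1}$ at which
$H_u$, evaluated along its flow, reaches $\eps$; put $t_{j+1}:=T$ if there is
no such time. By continuity, $t_{j+1}>t_j$.

\smallskip
\emph{Step 2: the recursion reaches $T$.} Otherwise, $t_j$ increases to a
limit $t_\infty\le T$, and
\begin{equation}\label{oscillation}
H_u(t_j,m_{t_j-})=\eps,\qquad H_u(t_j,m_{t_j})\le0
\qquad\text{for all }j\ge1.
\end{equation}
Stopping all particles at $t_j$ would give a strategy, so \eqref{holder} holds
on each $[t,t_j]$ with the same constant. Hence $X_{t_j}$ converges in $L^2$.
So does the monotone sequence $I_{t_j}$. It follows that
$Y_{t_j-}=(X_{t_j},I_{t_{j-1}})$ and $Y_{t_j}=(X_{t_j},I_{t_j})$ have the same
limit in $L^2$. Thus $m_{t_j-}$ and $m_{t_j}$ have the same limit $\mu$, and
\eqref{oscillation} contradicts the continuity of $H_u$ at $(t_\infty,\mu)$.

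\smallskip
\emph{Step 3: the reward.} Setting $I_T:=0$, we obtain a strategy
$\PP^\eps\in\cP(t,m)$. Before $T$ it stops particles only at the dates $t_j$,
and $u(t_j,m_{t_j})=u(t_j,m_{t_j-})$. The last two terms of \eqref{gap}
therefore vanish, and
\begin{equation}\label{reward}
u(t,m)-V(t,m)\le u(t,m)-J(\PP^\eps)=\int_t^TH_u(r,m_r)\,dr\le\eps T.
\end{equation}
Letting $\eps\to0$ gives $u(t,m)\le V(t,m)$.

If $H_u(t,m)<0$, then $\PP^\eps$ begins with the free continuation from
$(t,m)$, whose flow does not depend on $\eps$. Along this flow
$H_u\le-\eta$ on $[t,t+\eta]$ for some $\eta\in(0,T-t)$. Hence $t_1>t+\eta$,
and the integral in \eqref{reward} is at most $\eps T-\eta^2$. Letting
$\eps\to0$ now gives $u(t,m)\le V(t,m)-\eta^2$.
\end{proof}

\subsection{The main results}

The following two statements are \cite[Theorems 4.4 and 4.5]{TTZ}.

\begin{thm}\label{thm-necessary}
Assume that $V\in C^{1,2}_2(\oQ)$. Then $V$ solves \eqref{obstacle}.
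Furthermore, for $(t,m)\in\bQ$, a strategy $\PP\in\cP(t,m)$ is optimal if and
only if
\begin{equation}\label{optimality}
\begin{gathered}
(\LL V+F)(s,m_s)=0\quad\text{and}\quad V(s,m_s)=V(s,m_{s-})
\quad\text{for all }s\in[t,T],\\
D_IV(\tau,m_\tau,X_\tau)\one_{\{\tau\in[t,T)\setminus\cJ\}}=0,
\quad\PP\text{-a.s.}
\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: $D_IV\ge0$.} For $(t,m)\in\bQ$, $x\in\R^d$ and
$\eps\in(0,1)$, let $\mu^i_\eps:=(1-\eps)m+\eps\delta_{(x,i)}$. Then
$\mu^0_\eps\preceq\mu^1_\eps$, so Lemma \ref{lem-basic}\,(ii) and
\eqref{linear} give
\[
0\le\frac{V(t,\mu^1_\eps)-V(t,\mu^0_\eps)}{\eps}
=\int_0^1D_IV\big(t,\lambda\mu^1_\eps+(1-\lambda)\mu^0_\eps,x\big)\,d\lambda
\;\xrightarrow[\eps\to0]{}\;D_IV(t,m,x).
\]

\emph{Step 2: $V$ is a subsolution.} Fix $(t,m)\in\bQ$. For $h\in(0,T-t)$,
take a strategy from $(t,m)$ with reward at least $V(t,m)-h^2$, and let $m^h$
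be its flow. By Lemma \ref{lem-basic}\,(i),
\begin{equation}\label{near}
V(t,m)-h^2\le\int_t^sF(r,m^h_r)\,dr+V(s,m^h_{s-}),\qquad s\in(t,T).
\end{equation}
Combine this with \eqref{identity} at $s=t+h$. Since $\ell_V\ge0$ by Step 1,
we get $\int_t^{t+h}H_V(r,m^h_r)\,dr\le h^2$. Hence $m^h$ has a continuity
point $s_h\in(t,t+h)$ with
\begin{equation}\label{small}
H_V(s_h,m^h_{s_h})\le h.
\end{equation}
For $r\in[t,t+h]$, the law of $(X_t,I_r)$ is $\preceq m$, and by
\eqref{holder} its distance to $m^h_r$ is at most $\sqrt{C_mh}$. So
$(r,m^h_r)$ approaches the compact set $\{t\}\times\{m':m'\preceq m\}$,
uniformly in $r\in[t,t+h]$, as $h\to0$. Consequently $F(r,m^h_r)$ stays
bounded for these $r$, and $m^h_{s_h}$ converges to some $m'\preceq m$ along a
sequence $h\to0$. Passing to the limit in \eqref{small}, and in \eqref{near}
with $s=s_h$, we find
\[
H_V(t,m')\le0\qquad\text{and}\qquad V(t,m)\le V(t,m').
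\]
By Lemma \ref{lem-basic}\,(ii), $m'\in C_V(t,m)$. This proves \eqref{sub}.

\smallskip
\emph{Step 3: $V$ solves \eqref{obstacle}.} Apply Lemma \ref{lem-key} to
$u=V$. At a point of $\bQ$ where $H_V<0$ it would give $V<V$. Hence $H_V\ge0$
on $\bQ$, and by Step 2 the minimum in \eqref{obstacle} is attained and equals
$0$.

\smallskip
\emph{Step 4: optimality.} Take $u=V$ in \eqref{gap}. By Steps 1 and 3, all
integrands and summands on the right are nonnegative. So $\PP$ is optimal if
and only if they vanish almost everywhere. As $s\mapsto H_V(s,m_s)$ is right
continuous, this is \eqref{optimality} with $s$ restricted to $[t,T)$.

The conditions at $s=T$ hold for every strategy. Indeed,
$V(T,m_T)=g(m_T)=V(T,m_{T-})$. Moreover $m_T(\R^d,1)=0$, so
$C_V(s,m_T)=\{m_T\}$. By \eqref{obstacle}, $H_V(s,m_T)=0$ for $s<T$, and hence
for $s=T$ by continuity.
\end{proof}

\begin{thm}[Verification]\label{thm-verification}
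If $u\in C^{1,2}_2(\oQ)$ solves \eqref{obstacle}, then $u=V$.
\end{thm}

\begin{proof}
Since $m\in C_u(t,m)$, we have $H_u\ge0$ on $\bQ$. As also $D_Iu\ge0$,
Corollary \ref{cor-gap} gives $u(t,m)\ge J(\PP)$ for all $\PP\in\cP(t,m)$, so
$u\ge V$. Since $u$ is a subsolution, Lemma \ref{lem-key} gives $u\le V$.
\end{proof}

\subsection{Some comments on the statements}

\begin{rem}
With our convention for $\tau$, the last condition in \eqref{optimality}
concerns only the particles which are alive at $t-$. In \cite{TTZ} the other
particles are assigned $\tau=0$, so for $t=0$ the condition there should be
read on $\{I_{0-}=1\}$. This is how it arises in the original proof, as an
integral against $dI$.
\end{rem}

\begin{rem}
For smooth $V$, the DPP is a consequence of the above. Indeed,
\eqref{identity} and \eqref{obstacle} give
$V(t,m)\ge\int_t^sF(r,m_r)dr+V(s,m_{s-})$ for every strategy, and Lemma
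\ref{lem-basic}\,(i) shows that the supremum of the right side is $V(t,m)$. On
the other hand, we have not reproved the DPP for nonsmooth $V$, the existence
of optimal strategies, or the It\^o formula for general semimartingales. These
results of \cite{TTZ} have their own uses, notably in \cite{TTZ2}, but
Theorems \ref{thm-necessary} and \ref{thm-verification} neither assert nor
need them.
\end{rem}

\appendix
\section{Standard facts on moments and continuity}\label{sec-appendix}

\noindent{\bf Moments.} By Assumption \ref{assum},
$(|b|+|\sigma|)^2(r,x,\mu)\le C\big(1+|x|^2+\int|x'|^2\mu(dx',di)\big)$. Since
$0\le I\le1$, the inequalities of Doob and Gronwall give
\begin{equation}\label{moment}
\E\sup_{t\le r\le s}|X_r|^2\le C\big(1+\E|X_t|^2\big),
\end{equation}
with $C$ independent of $s$ and of the strategy. Inserting this in
\eqref{sde} gives \eqref{holder}.

The requirement $X^*\in L^2$ in Definition \ref{def-strategy} is automatic
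once the integrals in \eqref{sde} are defined. Indeed, let $\PP(\tau>s)>0$.
Considering a path which survives beyond $s$, we see that the deterministic
function $|b(r,0,m_r)|+|\sigma(r,0,m_r)|^2$ is integrable on $[t,s]$. The
classical estimate for Lipschitz equations then shows that the left side of
\eqref{moment} is finite, so \eqref{moment} holds. Now let $s$ increase to the
essential supremum of $\tau$, after which $X$ is constant.

\medskip
\noindent{\bf Free continuation.} If $I$ equals a fixed variable
$\iota\in\{0,1\}$, then
$\cW_2(\PP_{(\xi,\iota)},\PP_{(\xi',\iota)})\le\|\xi-\xi'\|_{L^2}$. So the
coefficients of \eqref{sde} are Lipschitz maps of $X_r\in L^2$, and Picard
iteration gives a unique strong solution, as for ordinary McKean--Vlasov
equations (see Carmona \& Delarue \cite[Section 4.2]{CD}).

\medskip
\noindent{\bf Continuity.} Convergence in $\cW_2$ is equivalent to weak
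convergence together with uniform square integrability, see Villani
\cite[Theorem 6.9]{Vil}. Let $\phi(t,m,y)$ be continuous, with quadratic growth
in $y$ uniformly for $(t,m)$ in compact sets. Then
$(t,m,\nu)\mapsto\int\phi(t,m,y)\,\nu(dy)$ is continuous, because along a
convergent sequence the integrands converge uniformly on balls and the tails
are uniformly small. For $u\in C^{1,2}_2(\oQ)$, this shows that $\LL u$ is
continuous and, by \eqref{linear}, that $u$ is continuous in $m$. Since
$\pa_tu$ is bounded on compact sets, $u$ is jointly continuous.

\begin{thebibliography}{99}

\bibitem{AC}
J.-P. Aubin and A. Cellina.
\emph{Differential Inclusions: Set-Valued Maps and Viability Theory}.
Springer, 1984.

\bibitem{BS}
E. Bayraktar and M. S\^irbu.
Stochastic Perron's method for Hamilton--Jacobi--Bellman equations.
\emph{SIAM J. Control Optim.} 51, 2013. arXiv:1212.2170.

\bibitem{CJS}
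P. Cardaliaguet, J. Jackson and P.~E. Souganidis.
Mean field control with stopping.
arXiv:2603.21204, 2026.

\bibitem{CD}
R. Carmona and F. Delarue.
\emph{Probabilistic Theory of Mean Field Games with Applications I}.
Springer, 2018.

\bibitem{CP}
A. Cosso and L. Perelli.
Mean field optimal stopping with uncontrolled state.
arXiv:2503.04269, 2025.

\bibitem{GPW}
X. Guo, H. Pham and X. Wei.
It\^o's formula for flows of measures on semimartingales.
\emph{Stochastic Process. Appl.} 159, 2023. arXiv:2010.05288.

\bibitem{He}
X. He.
On the limit theory of mean field optimal stopping with non-Markov dynamics
and common noise.
arXiv:2310.00407, 2023.

\bibitem{KS}
I. Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}, 2nd edition.
Springer, 1991.

\bibitem{TT}
M. Talbi and N. Touzi.
It\^o--Wentzell formulas for semimartingale conditional laws with
applications to mean-field control.
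\emph{ESAIM Control Optim. Calc. Var.} 32:53, 2026. arXiv:2510.00242.

\bibitem{TTZ}
M. Talbi, N. Touzi and J. Zhang.
Dynamic programming equation for the mean field optimal stopping problem.
\emph{SIAM J. Control Optim.} 61:2140--2164, 2023. arXiv:2103.05736.

\bibitem{TTZ2}
M. Talbi, N. Touzi and J. Zhang.
Viscosity solutions for obstacle problems on Wasserstein space.
\emph{SIAM J. Control Optim.} 61:1712--1736, 2023. arXiv:2203.17162.

\bibitem{TTZ3}
M. Talbi, N. Touzi and J. Zhang.
From finite population optimal stopping to mean field optimal stopping.
\emph{Ann. Appl. Probab.} 34:4237--4267, 2024.

\bibitem{Vil}
C. Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\end{thebibliography}
\end{document}
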